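\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Bs}{Bs}
\newcommand{\Bm}{\mathbb{B}_-}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\nK}{\nu_{\mathrm{K\ddot{a}h}}}
\newcommand{\nalg}{\nu_{\mathrm{alg}}}
\newcommand{\nres}{\nu_{\mathrm{res}}}
\newcommand{\nV}{\nu_{\mathrm{Vol}}}
\newcommand{\nVr}{\nu_{\mathrm{Vol,res}}}
\newcommand{\nVZ}{\nu_{\mathrm{Vol,Zar}}}
\newcommand{\knum}{\kappa_{\mathrm{num}}}
\newcommand{\kL}{\kappa_{\nu,\mathrm{Leh}}}

\begin{document}

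\title[Numerical Analogues of the Kodaira Dimension]{Numerical Analogues of the Kodaira Dimension: a Short Proof of the Corrected Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eckl's comparison theorem asserts that nine numerical analogues of the Kodaira dimension of a pseudoeffective divisor agree. As Lesieutre showed, this is false, so it cannot be proved as stated. We give an elementary counterexample with an effective integral divisor, and a short proof of what is true: five of the nine invariants agree, the other four form an increasing chain above them, and no further equality holds in general. We also show that the full assertion holds for a given divisor exactly when the volume vanishes there to the expected order. This covers the canonical divisor of a variety with a minimal model.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

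\noindent Nakayama \cite{Nak04}, Boucksom, Demailly, P\u{a}un and Peternell \cite{BDPP13}, Siu, and Lehmann \cite{Leh13} have proposed numerical substitutes for the Kodaira dimension of a divisor. Eckl \cite{Eck16} collected them in the following list. The notation is explained in Section~\ref{defs-sec}.

\begin{Def}\label{list}
Let $D$ be a pseudoeffective $\mathbb{R}$-divisor on a smooth complex projective variety $X$ of dimension $n\ge1$, and let $A$ be a sufficiently ample $\mathbb{Z}$-divisor. Below, $k$ runs through $\mathbb{N}$ and $W$ through the irreducible subvarieties of $X$, with $W\not\subset\Bm(D)$ in (3), (5) and (6).
\begin{itemize}
\item Positive products:
\begin{enumerate}
\item $\nK(D):=\max\{k \mid \langle [D]^k\rangle_{\mathrm{K\ddot{a}h}}\ne0\}$;
\item $\nalg(D):=\max\{k \mid \langle D^k\rangle_{\mathrm{alg}}\ne0\}$;
\item $\nres(D):=\max\{\dim W \mid \langle D^{\dim W}\rangle_{X|W}>0\}$.
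\end{enumerate}
\item Volumes:
\begin{enumerate}\setcounter{enumi}{3}
\item $\nV(D):=\max\{k \mid \exists C>0\ \forall t>0: \vol(D+tA)>Ct^{n-k}\}$;
\item $\nVr(D):=\max\{\dim W \mid \lim_{t\downarrow0}\vol_{X|W}(D+tA)>0\}$;
\item $\nVZ(D):=\max\{\dim W \mid \inf_\phi\vol(P_\sigma(\phi^*D)|_{\tW})>0\}$.
\end{enumerate}
\item Growth of sections:
\begin{enumerate}\setcounter{enumi}{6}
\item $\kappa_\sigma(D):=\max\{k \mid \limsup_m m^{-k}h^0(\lfloor mD\rfloor+A)>0\}$;
\item $\knum(D):=\sup_{q\ge1}\limsup_m \log h^0(\lfloor mD\rfloor+qA)/\log m$.
\end{enumerate}
\item Conditions of Seshadri type:
\begin{enumerate}\setcounter{enumi}{8}
\item $\kappa_\nu(D):=\min\{\dim W \mid D\not\succeq W\}$;
\item $\kL(D):=\min\{\dim W \mid \psi^*D-\tau E_W$ is pseudoeffective for no $\tau>0\}$.
\end{enumerate}
\end{itemize}
\end{Def}

\noindent The main theorem of Eckl's paper \cite[Thm.~0.2]{Eck16}, which builds on \cite{Leh13}, states that (1)--(9) are equal and bound (10) from above. \emph{This statement is false, so there is no proof of it at full strength.} The first counterexample is due to Lesieutre \cite{Les22}. We prove the following instead.

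\begin{thm}\label{main}
The five invariants $\nK(D)$, $\nalg(D)$, $\nres(D)$, $\nVr(D)$ and $\nVZ(D)$ have a common value $\nu(D)$, and
\[ \kL(D)\le\nu(D)\le\nV(D)\le\kappa_\sigma(D)\le\knum(D)\le\kappa_\nu(D). \]
\end{thm}

\noindent No other equality in Eckl's statement can be saved:

\begin{thm}\label{sharp}
There is an effective $\mathbb{Z}$-divisor $D$ on a $\mathbb{P}^1$-bundle over an abelian surface with $\nu(D)=\kappa_\sigma(D)=1$, $\knum(D)=3/2$ and $\kappa_\nu(D)\ge2$. Moreover, each of the five inequalities in Theorem~\ref{main} is strict for some pair $(X,D)$.
\end{thm}

\noindent We can also say exactly for which divisors the original statement holds.

\begin{thm}\label{criterion}
The invariants (1)--(9) of $D$ are all equal if and only if $\vol(D+tA)=O(t^{n-\nu(D)})$ as $t\downarrow0$.
\end{thm}

\noindent Most of Theorem~\ref{main} is known. It can be assembled from the valid parts of \cite{Leh13} and \cite{Eck16}, together with \cite{Nak04}; see the account by Choi and Park \cite[\S3]{CP21}. That route passes through the theory of restricted positive products and the generalised Fujita theorem of \cite{ELM09}. The proof in Section~\ref{ineq-sec} uses only the definition of these products. It rests on a single sequence of nef divisors, the moving parts of $|\lfloor mD\rfloor+A|$. Its substantial inputs are Kawamata--Viehweg vanishing and two textbook properties of asymptotic multiplier ideals. Fujita approximation and differentiability of volumes are not used.

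\noindent Several of the ideas are borrowed. Lemma~\ref{key} is a variant of Lehmann's approximation results \cite[\S3]{Leh13}, and its mechanism goes back to \cite{DEL00} and \cite[V.1]{Nak04}. The use of very general complete intersections, the idea of bounding multiplicities by intersecting with nef approximations, and the argument in \ref{vol-ssec} are Lehmann's. The argument in \ref{kaeh-ssec} is Eckl's, and the one in \ref{nak-ssec} is Nakayama's, as adapted by Lehmann and Eckl.

\noindent Lesieutre's counterexample is an irrational eigenvector of a birational automorphism of a Calabi--Yau threefold. Ours has the same exponent $3/2$, but needs only Riemann--Roch on an abelian surface. It uses the split projective bundles of Cutkosky \cite{Cut86}, which also appear in \cite[IV.2]{Nak04}. That $\nu<\nV$ can occur was shown in \cite{CP21}. That $\nV<\kappa_\sigma$ can occur is due to Filip, Lesieutre and Tosatti \cite{FLT23}, and this is the one part of Theorem~\ref{sharp} that we quote rather than prove. The volume condition in Theorem~\ref{criterion} was studied by McCleerey \cite{McC19}. To our knowledge the integral example, the inequality $\nV\le\kappa_\sigma$ and Theorem~\ref{criterion} are new.

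\noindent Theorems~\ref{sharp} and~\ref{criterion} are proved in Section~\ref{fail-sec}. In Section~\ref{abund-sec} we check that Eckl's application to the Abundance Conjecture remains valid.

\section{Notions of numerical dimension}\label{defs-sec}

\noindent Fix a very ample divisor $H$ on $X$. A \emph{model} is a birational morphism $\phi:Y\to X$ with $Y$ smooth and projective. We write $H$ also for $\phi^*H$. A \emph{$W$-model} is a model that is an isomorphism over the generic point of $W$, and $\tW$ is then the strict transform of $W$. (One may insist that $\tW$ be smooth. This changes nothing, since the models used in Section~\ref{ineq-sec} may be blown up further.)

\noindent For $\mathbb{R}$-divisors on a $W$-model, $B\le_W B'$ means that $B'-B$ is numerically equivalent to an effective $\mathbb{R}$-divisor whose support does not contain $\tW$. This implies $\vol(B|_{\tW})\le\vol(B'|_{\tW})$. Pullbacks of ample $\mathbb{R}$-divisors on $X$ are $\ge_W0$. Recall that on any projective variety the volume is a continuous function of the numerical class, and equals the top self-intersection on nef classes \cite[2.2.C]{Laz04}.

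\subsection{$\nalg(D)$, $\nK(D)$ and $\nres(D)$}
The product $\langle D^k\rangle_{\mathrm{alg}}$ is the limit, as $t\downarrow0$, of the least upper bound of the directed family of classes $\phi_*(N^k)$, where $N\le_X\phi^*(D+tH)$ is nef \cite[\S2]{BFJ09}. The K\"ahler product is formed in the same way in $H^{k,k}(X)$, from decompositions of $\phi^*(D+tH)$ into an effective divisor and a semipositive form \cite[Thm.~3.5]{BDPP13}. The restricted product uses $\le_W$ and $\phi_*(N^k\cdot\tW)$ \cite[\S4]{Leh13}. We only need the degrees of these classes. Put
\begin{align*}
s_k(t)&:=\sup\{N^k\cdot H^{n-k}\mid N\text{ nef on a model},\ N\le_X\phi^*(D+tH)\},\\
a_k&:=\inf_{t>0}s_k(t)=\langle D^k\rangle_{\mathrm{alg}}\cdot H^{n-k}.
\end{align*}
For $W\not\subset\Bm(D)$ of dimension $k$, the number $\langle D^k\rangle_{X|W}$ is
\[ r_W(D):=\inf_{t>0}\ \sup\{N^k\cdot\tW\mid N\text{ nef on a $W$-model},\ N\le_W\phi^*(D+tH)\}. \]
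Both suprema are nondecreasing in $t$. Here $\Bm(D)$ is the union of the stable base loci of all $\mathbb{Q}$-divisors $B$ with $B-D$ ample. It is a countable union of proper closed subsets \cite[\S1]{ELM06}.

\begin{lem}\label{perturb}
Let $N\le_W\phi^*(D+tH)$ be nef and let $t'>t$. Then the class of $N$ is a limit of ample classes $\phi^*B-E$, where $B$ is a $\mathbb{Q}$-divisor with $D+t'H-B$ ample and $E$ is an effective $\mathbb{Q}$-divisor not containing $\tW$.
\end{lem}
\begin{proof}
Write $\phi^*(D+tH)\equiv N+E_1$ with $E_1$ effective and not containing $\tW$. Since $X$ is smooth, there is an effective exceptional $\mathbb{Q}$-divisor $E_0$ with $H-E_0$ ample on $Y$. For $0<\delta<t'-t$ the class
\[ N+\delta(H-E_0)\equiv\phi^*(D+(t+\delta)H)-(E_1+\delta E_0) \]
is ample. Replace the coefficients on the right by nearby rational numbers.
\end{proof}

\subsection{$\nVr(D)$}
Let $k=\dim W$. The restricted volume $\vol_{X|W}(B)$ is the upper limit of $k!/m^k$ times the rank of $H^0(X,\lfloor mB\rfloor)\to H^0(W,\lfloor mB\rfloor)$. If $B'-B$ is ample, then $\lfloor m'B'\rfloor-\lfloor mB\rfloor$ is base point free when $m$ is large and $m'-m$ is bounded. So $\vol_{X|W}(B)\le\vol_{X|W}(B')$, even if the right-hand side is computed along the multiples of a fixed integer. Hence
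\[ v_W(D):=\lim_{t\downarrow0}\vol_{X|W}(D+tA)=\inf_B\,\vol_{X|W}(B), \]
where $B$ runs through the $\mathbb{Q}$-divisors with $B-D$ ample, and only sufficiently divisible multiples of each $B$ need to be considered.

\subsection{$\nVZ(D)$}\label{zar-ssec}
For a big $\mathbb{R}$-divisor $B$ and a prime divisor $\Gamma$ on a smooth projective variety, let $\sigma_\Gamma(B):=\inf\{\mult_\Gamma\Delta\mid 0\le\Delta\equiv B\}$. If $B$ is integral, it suffices to take $\Delta\in\frac1p|pB|$ with $p\ge1$. For pseudoeffective $B$ one takes the limit over small ample perturbations. The function $\sigma_\Gamma$ is homogeneous, subadditive and lower semicontinuous on the pseudoeffective cone, and it vanishes on nef classes. The sum $N_\sigma(B):=\sum_\Gamma\sigma_\Gamma(B)\Gamma$ is finite, and $N_\sigma(B)\le\Delta$ for every effective $\Delta\equiv B$. For these basic facts see \cite[III.1]{Nak04}. Put $P_\sigma(B):=B-N_\sigma(B)$ and
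\[ z_W(D):=\inf\{\vol(P_\sigma(\phi^*D)|_{\tW})\mid\phi\text{ a $W$-model}\}. \]

\noindent Fix $W\not\subset\Bm(D)$ and a $W$-model $\phi$, and let $B$ be a $\mathbb{Q}$-divisor with $B-D$ ample. Some member of some $|pB|$ does not contain $W$, so $N_\sigma(\phi^*B)$ does not contain $\tW$. Subadditivity gives $N_\sigma(\phi^*B)\le N_\sigma(\phi^*D)$. By semicontinuity, $N_\sigma(\phi^*B)$ therefore tends to $N_\sigma(\phi^*D)$ as the class of $B$ tends to that of $D$. In particular, \emph{$N_\sigma(\phi^*D)$ does not contain $\tW$.}

\subsection{$\kappa_\nu(D)$ and $\kL(D)$}\label{dom-ssec}
For $W\ne X$, let $\psi:\widetilde X\to X$ be a model with $\mathcal{I}_W\cdot\cO_{\widetilde X}=\cO_{\widetilde X}(-E_W)$, and let $A'$ be ample on $\widetilde X$. Then $D\succeq W$ means that for every $b>0$ there are $x,y>b$ such that $x\psi^*D-yE_W+A'$ is pseudoeffective. The choice of $\psi$ and $A'$ is immaterial. The minima in (9) and (10) are $n$ if no proper subvariety qualifies.

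\section{Inequalities between notions of numerical dimension}\label{ineq-sec}

\noindent This section proves Theorem~\ref{main}. Put $G:=K_X+(n+1)H$, which is base point free by Kodaira vanishing and Castelnuovo--Mumford regularity. Write $\mathfrak{b}(L)$ for the base ideal of $|L|$. The asymptotic multiplier ideal $\mathcal{J}=\mathcal{J}(\|L\|)$ of a big $\mathbb{Z}$-divisor $L$ has the following properties:
\begin{itemize}
\item $\cO_X(L+G)\otimes\mathcal{J}$ is globally generated \cite[Cor.~11.2.13]{Laz04};
\item $\mathfrak{b}(pL)\subset\mathcal{J}^p$ for all $p\ge1$ \cite[Thm.~11.1.8, Cor.~11.2.4]{Laz04}.
\end{itemize}
Together they give
\begin{equation}\label{ideal}
\mathfrak{b}(pL)\subset\mathfrak{b}(L+G)^p\qquad\text{for all }p\ge1.
\end{equation}

\begin{lem}\label{key}
There are a $\mathbb{Z}$-divisor $A_0$ and a constant $c>0$ such that, for every real $m>0$, the divisor $L_m:=\lfloor mD\rfloor+A_0$ has $\Bs|L_m|\subset\Bm(D)$ and satisfies the following. Let $\phi_m:Y_m\to X$ be a resolution of $\mathfrak{b}(L_m)$ that is an isomorphism outside $\Bs|L_m|$. Write $\phi_m^*L_m=M_m+F_m$, with $M_m$ base point free and $F_m$ the fixed part, and put $N_m:=M_m/m$. Then
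\begin{enumerate}
\item[(a)] $P_\sigma(\phi_m^*D)\le_W N_m\le_W\phi_m^*(D+\frac cmH)$ for every $W\not\subset\Bm(D)$;
\item[(b)] $\vol(mD+H)\le M_m^n$.
\end{enumerate}
\end{lem}
\begin{proof}
The classes of $mD-\lfloor mD\rfloor$ are bounded. So we can choose $A_0$, and then $c$, such that $L_m-G-mD-H$ and $mD+cH-L_m$ are ample for all $m$.

Apply \eqref{ideal} to the big divisor $L:=L_m-G$. It shows that $\Bs|L_m|$ lies in the stable base locus of $L$, hence in $\Bm(D)$. Thus $\phi_m$ is a $W$-model for every $W\not\subset\Bm(D)$. It also shows that every member of $|pL|$ pulls back to a divisor $\ge pF_m$. Therefore
\[ \vol(mD+H)\le\vol(L)=\vol(\phi_m^*L-F_m)\le\vol(M_m)=M_m^n, \]
which is (b), and
\[ F_m\le N_\sigma(\phi_m^*L)\le mN_\sigma(\phi_m^*D). \]
The last divisor does not contain $\tW$, by \ref{zar-ssec}. So (a) follows from the identities
\begin{align*}
m\bigl(N_m-P_\sigma(\phi_m^*D)\bigr)&=\phi_m^*(L_m-mD)+\bigl(mN_\sigma(\phi_m^*D)-F_m\bigr),\\
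\phi_m^*(mD+cH)-mN_m&=\phi_m^*(mD+cH-L_m)+F_m.\qedhere
\end{align*}
\end{proof}

\noindent We also need an estimate of B\'ezout type.

\begin{lem}\label{bezout}
Let $\dim W=k$ and let $d\ge1$ be such that $\mathcal{I}_W(dH)$ is globally generated. On a $W$-model, let $N$ be nef and let $Z$ be an effective $\mathbb{R}$-cycle of dimension $j\ge k$. Then
\[ \mult_{\tW}(Z)\,(N^k\cdot\tW)\le d^{j-k}\,(N^k\cdot H^{j-k}\cdot Z). \]
\end{lem}
\begin{proof}
We may assume that $Z$ is a subvariety containing $\tW$. The case $j=k$ is trivial. If $j>k$, some member of $|dH|$ contains $W$ but not $\phi(Z)$. Its pullback cuts out on $Z$ an effective cycle of dimension $j-1$, whose multiplicity along $\tW$ is at least that of $Z$ \cite[Thms.~14.7, 14.9]{Mat86}. Apply induction to this cycle.
\end{proof}

\subsection{$\nK(D)=\nalg(D)$}\label{kaeh-ssec}
The class of a semipositive form occurring in the K\"ahler product is a difference of divisor classes, so it is a nef divisor class. Conversely, by Lemma~\ref{perturb} the number $a_k$ can be computed with ample classes, and these contain K\"ahler forms. So both products have degree $a_k$. Both are limits of classes of positive currents, and such currents tend to zero when their masses do. Hence either product vanishes exactly when $a_k=0$, and both invariants equal
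\[ \nu(D):=\max\{k\mid a_k>0\}. \]

\subsection{$\nres(D)=\nVr(D)=\nVZ(D)$}
The three defining quantities agree on each subvariety.

\begin{prop}\label{three}
If $W\not\subset\Bm(D)$ has dimension $k$, then
\[ r_W(D)=v_W(D)=z_W(D)=\inf_m\,N_m^k\cdot\tW. \]
\end{prop}
\begin{proof}
For $k=0$ all four numbers are $1$, so let $k\ge1$. The two halves of Lemma~\ref{key}(a) give $z_W(D)\le\inf_mN_m^k\cdot\tW\le r_W(D)$.

Next we show $r_W(D)\le v_W(D)$. Let $B'$ be a $\mathbb{Q}$-divisor with $B'-D$ ample, and choose $t'>t>0$ with $B'-D-t'H$ ample. Let $N\le_W\phi^*(D+tH)$ be nef, and let $\Lambda=\phi^*B-E$ be an ample approximation of $N$ as in Lemma~\ref{perturb}. For large divisible $p$, all sections of $p\Lambda|_{\tW}$ extend to $Y$, by Serre vanishing. Multiply the extensions by a section of $p(E+\phi^*(B'-B))$ that does not vanish identically on $\tW$. The products are sections of $p\phi^*B'$, so $\vol_{X|W}(B')\ge\Lambda^k\cdot\tW$. Now let $\Lambda$ tend to $N$ and take the supremum over $N$.

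Finally we show $v_W(D)\le z_W(D)$. Fix a $W$-model $\phi$. Let $B$ be a $\mathbb{Q}$-divisor with $B-D$ ample, and let $E$ be a $\mathbb{Q}$-divisor with $0\le E\le N_\sigma(\phi^*B)$. For divisible $p$, every section of $p\phi^*B$ is divisible by the equation of $pE$, which does not vanish identically on $\tW$. Hence
\[ v_W(D)\le\vol_{X|W}(B)\le\vol\bigl((\phi^*B-E)|_{\tW}\bigr). \]
Let $E$ tend to $N_\sigma(\phi^*B)$, and then $B$ to $D$. By \ref{zar-ssec}, the right-hand side tends to $\vol(P_\sigma(\phi^*D)|_{\tW})$.
\end{proof}

\subsection{$\nres(D)=\nu(D)$}\label{res-ssec}
Lemma~\ref{bezout} with $Z=Y$ gives $r_W(D)\le d^{n-k}a_k$ for $\dim W=k$. So $\nres(D)\le\nu(D)$.

\noindent For the converse let $k=\nu(D)$. If $k=0$, take for $W$ a point outside $\Bm(D)$. Otherwise choose, for each integer $i\ge1$, a model $\mu_i$ and a decomposition $\mu_i^*(D+\frac1iH)\equiv N'_i+E_i$ with $N'_i$ nef, $E_i$ effective and $(N'_i)^k\cdot H^{n-k}\ge a_k/2$. Let $W$ be the intersection of $n-k$ very general members of $|H|$. It is irreducible, and it is not contained in $\Bm(D)$, in the image of any $E_i$, or in the image of any exceptional locus. By Bertini's theorem $\mu_i^{-1}(W)$ is smooth and irreducible. So it is the strict transform of $W$, and its class is $H^{n-k}$. Thus $r_W(D)\ge a_k/2>0$.

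\subsection{$\kL(D)\le\nu(D)$}
We may assume $\nu(D)<n$. The next lemma will also be used for Theorem~\ref{criterion}.

\begin{lem}\label{mult}
Let $k=\nu(D)<n$. There are a $k$-dimensional subvariety $W$ and a constant $C$ with the following property. If $t,\tau>0$ and $\psi^*(D+tH)-\tau E_W$ is pseudoeffective, then $\tau\le C\,s_{k+1}(3t)$.
\end{lem}
\begin{proof}
By \ref{res-ssec} there is a $k$-dimensional $W\not\subset\Bm(D)$ with $r_W(D)>0$. Put $B:=D+2tH$. Then $W\not\subset\Bm(B)$ and $r_W(B)\ge r_W(D)$. Since $\psi^*B-\tau E_W$ is big, there is a divisor $\Delta\sim_{\mathbb{R}}B$ with $\psi^*\Delta\ge\tau E_W$. So $\Delta$ is effective and $\mult_W\Delta\ge\tau$.

Let $\phi_m$ and $N_m$ be given by Lemma~\ref{key} for $B$ in place of $D$. The divisor $Z:=\phi_m^*\Delta-N_\sigma(\phi_m^*B)$ is effective. It has multiplicity at least $\tau$ along $\tW$, by \ref{zar-ssec}, and $Z\equiv P_\sigma(\phi_m^*B)\le_XN_m$. Proposition~\ref{three} and Lemma~\ref{bezout} now give
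\[ \tau\,r_W(D)\le\tau\,N_m^k\cdot\tW\le d^{n-k-1}N_m^k\cdot H^{n-k-1}\cdot Z\le d^{n-k-1}N_m^{k+1}\cdot H^{n-k-1}. \]
For large $m$ we have $N_m\le_X\phi_m^*(D+3tH)$. So $C=d^{n-k-1}/r_W(D)$ works.
\end{proof}

\noindent If $\psi^*D-\tau E_W$ were pseudoeffective for this $W$ and some $\tau>0$, the lemma would apply to every $t>0$. It would give $\tau\le Ca_{k+1}=0$, a contradiction.

\subsection{$\nu(D)\le\nV(D)$}\label{vol-ssec}
If $N\le_X\phi^*(D+tH)$ is nef, then $\vol(D+2tH)\ge(N+tH)^n\ge t^{n-k}N^k\cdot H^{n-k}$. Hence
\begin{equation}\label{lower}
\vol(D+2tH)\ge t^{n-k}s_k(t)\ge t^{n-k}a_k\qquad(t>0,\ 0\le k\le n).
\end{equation}
Take $k=\nu(D)$, and note that $\nV$ does not depend on the ample divisor used.

\subsection{$\nV(D)\le\kappa_\sigma(D)$}
Since $\vol(mD+H)=m^n\vol(D+\frac1mH)$, this follows from the next estimate.

\begin{prop}\label{sections}
If $A$ is sufficiently ample, then $\vol(\frac lnD+H)\le h^0(\lfloor lD\rfloor+A)$ for all integers $l\ge1$.
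\end{prop}
\begin{proof}
Apply Lemma~\ref{key} with $m=l/n$, and write $Y=Y_m$ and $M=M_m$. The intersection $Z$ of $n$ general members of $|M|$ consists of $M^n$ points. By Kawamata--Viehweg vanishing, $K_Y+H+iM$ has no higher cohomology for $i\ge0$. The Koszul resolution of $\mathcal{I}_Z$ then gives $H^1(Y,\mathcal{I}_Z(K_Y+H+nM))=0$. So $Z$ imposes independent conditions on $|K_Y+H+nM|$, and
\[ \vol(mD+H)\le M^n\le h^0(Y,K_Y+H+nM)\le h^0(X,K_X+H+nL_m). \]
Since $n\lfloor mD\rfloor\le\lfloor lD\rfloor$, any $A$ with $|A-K_X-H-nA_0|\ne\emptyset$ will do.
\end{proof}

\begin{rem}
Choi and Park prove the opposite estimate $h^0(\lfloor mD\rfloor+A)\le\vol(mD+2A)$, and ask whether sections and volumes have the same upper and lower growth exponents \cite[Lem.~3.3, Question~3.4]{CP21}. Proposition~\ref{sections} shows that they do.
\end{rem}

\subsection{$\kappa_\sigma(D)\le\knum(D)\le\kappa_\nu(D)$}\label{nak-ssec}
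The first inequality is immediate from the definitions. For the second we show that, for every ample $\mathbb{Z}$-divisor $A$,
\begin{equation}\label{upper}
h^0(\lfloor mD\rfloor+A)=O(m^{\kappa_\nu(D)}).
\end{equation}
Choose an integer $e$ such that $emH-\lfloor mD\rfloor-A$ is base point free for all integers $m\ge1$. For every closed subscheme $V\subset X$ we then have
\[ h^0(V,\lfloor mD\rfloor+A)\le h^0(V,emH)=O(m^{\dim V}). \]
This settles the case $\kappa_\nu(D)=n$. Otherwise there are $W$ of dimension $\kappa_\nu(D)$ and $b>0$ such that $x\psi^*D-yE_W+A'$ is not pseudoeffective for any $x,y>b$. Choose $q>0$ with $qA'-\psi^*A$ ample, and an integer $j>qb$. For $m>qb$ the divisor $m\psi^*D-jE_W+qA'$ is not pseudoeffective, so neither is $\psi^*(\lfloor mD\rfloor+A)-jE_W$. Hence $H^0(X,\lfloor mD\rfloor+A)$ injects into $H^0(V,\lfloor mD\rfloor+A)$, where $V$ is defined by $\mathcal{I}_W^j$. This proves \eqref{upper} and completes the proof of Theorem~\ref{main}. \hfill$\Box$

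\section{Failure of $\kappa_\nu(D)\le\nalg(D)$}\label{fail-sec}

\subsection{The counterexample}
Let $\mathcal{E}$ be an elliptic curve and $\Sigma=\mathcal{E}\times\mathcal{E}$. Put $f_1=\{0\}\times\mathcal{E}$ and $f_2=\mathcal{E}\times\{0\}$, and let $Q$ be the diagonal minus $f_1+f_2$. Then $Q\cdot f_i=0$ and $Q^2=-2$, so
\[ (af_1+bf_2+jQ)^2=2(ab-j^2). \]
On an abelian surface, effective divisors are nef, and divisors of positive square and positive degree are ample. For integers $a,b>0$, Riemann--Roch therefore gives
\[ h^0(\Sigma,af_1+bf_2+jQ)=\begin{cases}ab-j^2&\text{if }j^2<ab,\\ 0&\text{if }j^2>ab.\end{cases} \]
If $j^2=ab$, adding $f_2$ shows that the dimension is at most $a$.

\noindent Let $\pi:X=\mathbb{P}(\cO_\Sigma\oplus\cO_\Sigma(Q))\to\Sigma$, and let $T\in|\cO_X(1)|$ be the divisor defined by the summand $\cO_\Sigma$. Put
\[ D:=T+\pi^*f_1,\qquad A:=T+\pi^*(2f_1+2f_2). \]
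The divisor $D$ is effective. The divisor $A$ is ample, because $2f_1+2f_2$ and $2f_1+2f_2+Q$ are ample. For integers $m\ge2q>0$ we have
\begin{equation}\label{sum}
H^0(X,mD+qA)=\bigoplus_{j=0}^{m+q}H^0\bigl(\Sigma,(m+2q)f_1+2qf_2+jQ\bigr).
\end{equation}
Put $R:=2q(m+2q)$. Then $\sqrt R\le m+q$, so
\[ h^0(mD+qA)=\sum_{0\le j<\sqrt R}(R-j^2)+O(R)=\tfrac23R^{3/2}+O(R), \]
with absolute implied constants. For each fixed $q$ this grows like $m^{3/2}$. Thus
\[ \kappa_\sigma(D)=1\quad\text{and}\quad\knum(D)=\tfrac32. \]
This already contradicts \cite[Thm.~0.2]{Eck16}, independently of Section~\ref{ineq-sec}.

\subsection{Proof of Theorem~\ref{sharp}}
In the example above, $\pi^*f_1\le_XD$ is nef and numerically nonzero, so $\nu(D)\ge1$. Theorem~\ref{main} gives $\nu(D)=1$ and, as $\kappa_\nu$ is an integer, $\kappa_\nu(D)\ge2$. So $\kappa_\sigma(D)<\knum(D)<\kappa_\nu(D)$. Three inequalities remain.

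\smallskip
\noindent\emph{An example with $\nu<\nV$.} The count above gives $\vol(D+tA)=4(2t+4t^2)^{3/2}$ for $0<t\le\frac12$. On $X\times X$, let $\widehat D$, $\widehat A$ and $\widehat T$ be the sums of the two pullbacks of $D$, $A$ and $T$. By the K\"unneth formula, $\vol(\widehat D+t\widehat A)=20\vol(D+tA)^2$. This has order $t^3$, so $\nV(\widehat D)=3$.

\noindent The $j$-th summand of \eqref{sum} vanishes to order $m+q-j$ along $T$. So, by K\"unneth again, all sections of $m\widehat D+q\widehat A$ vanish to order at least $m+q-\sqrt R$ along $\widehat T$. Dividing by $m$ and letting $q/m$ tend to $0$ gives $N_\sigma(\widehat D)\ge\widehat T$. Equality holds because $\widehat D-\widehat T$ is nef. Thus $P_\sigma(\widehat D)$ is the pullback of an ample divisor on the surface $\mathcal{E}\times\mathcal{E}$. It has volume zero on every subvariety of dimension at least $3$, so $\nu(\widehat D)=\nVZ(\widehat D)\le2$.

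\smallskip
\noindent\emph{An example with $\kL<\nu$.} The divisor $B=f_1+2f_2+\sqrt2\,Q$ on $\Sigma$ has square zero and positive degree. So it is nef and $\nu(B)=1$. For coprime $p,q>0$, the curve $\Gamma_{p,q}=\{(px,qx)\mid x\in\mathcal{E}\}$ is smooth and passes through the origin. Its intersection numbers with $f_1$, $f_2$ and $Q$ are $p^2$, $q^2$ and $-2pq$. Let $\psi$ be the blow-up of the origin, with exceptional curve $E$, and let $\tau>0$. On the strict transform of $\Gamma_{p,q}$, the divisor $\psi^*B-\tau E$ has degree $(p-\sqrt2\,q)^2-\tau$. This is negative for infinitely many $(p,q)$. A pseudoeffective divisor on a surface can be negative only on the finitely many components of its negative part. Hence $\kL(B)=0$.

\smallskip
\noindent\emph{An example with $\nV<\kappa_\sigma$.} By \cite[\S1.5]{FLT23}, for $n\ge3$ a general hypersurface of degree $(2,\dots,2)$ in $(\mathbb{P}^1)^{n+1}$ carries a pseudoeffective $\mathbb{R}$-divisor with $\nV=\lfloor n/2\rfloor$ and $\kappa_\sigma\ge n-2$. Take $n=5$. \hfill$\Box$

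\subsection{Proof of Theorem~\ref{criterion}}
Let $(X,D)$ be arbitrary again and put $k=\nu(D)$. The volume condition does not depend on the ample divisor, so we use $H$.

\noindent Suppose that $\kappa_\nu(D)=k$. Proposition~\ref{sections} and \eqref{upper} give $\vol(D+\frac nlH)=O(l^{k-n})$ as $l\to\infty$. Since $\vol(D+tH)$ is monotone in $t$, it is $O(t^{n-k})$.

\noindent Conversely, suppose that $\vol(D+tH)=O(t^{n-k})$. By Theorem~\ref{main} it suffices to show $\kappa_\nu(D)\le k$, and we may assume $k<n$. Inequality \eqref{lower}, with $k+1$ in place of $k$, gives
\begin{equation}\label{linear}
s_{k+1}(t)=O(t).
\end{equation}
Take $W$ from Lemma~\ref{mult}, take $\psi$ and $A'$ as in \ref{dom-ssec}, and choose $q>0$ with $q\psi^*H-A'$ pseudoeffective. Suppose that $x\psi^*D-yE_W+A'$ is pseudoeffective for some $x,y\ge1$. Then so is $\psi^*(D+\frac qxH)-\frac yxE_W$, and Lemma~\ref{mult} gives $y\le Cx\,s_{k+1}(3q/x)$. By \eqref{linear} this is bounded independently of $x$. Hence $D\not\succeq W$. \hfill$\Box$

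\begin{rem}
In \cite[\S3]{Eck16}, an estimate of the form \eqref{linear} is deduced for all $D$ from a formula for the derivative of the restricted volume. Lesieutre \cite{Les22} located a gap in the proof of that formula. In our threefold example \eqref{linear} is false, since it would force $\kappa_\nu(D)=1$.
\end{rem}

\begin{rem}
The condition of Theorem~\ref{criterion} is trivial for big $D$. It holds for nef $D$, because then $\vol(D+tH)=(D+tH)^n$ and $D^j\cdot H^{n-j}\le a_j$. By \cite[Thm.~1.2]{McC19} it also holds if $\nu(D)$ is $0$ or $n-1$. So Eckl's statement is true on curves and surfaces.
\end{rem}

\section{Minimal Models and Abundance Conjecture}\label{abund-sec}

\noindent For a minimal model $S$, let $\nu_S$ be the largest $k$ with $K_S^k\not\equiv0$. Kawamata \cite{Kaw85} proved that $K_S$ is semi-ample if and only if $\kappa(K_S)=\nu_S$. The next corollary recovers the application made in \cite[\S4]{Eck16}, for each of the nine notions. A stronger result for $\nu$, which does not presuppose a minimal model, is \cite[Thm.~1.5]{CP21}.

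\begin{cor}
Suppose that $X$ has a minimal model $S$. Then the invariants (1)--(9) of $K_X$ all equal $\nu_S$. They equal $\kappa(X)$ if and only if $K_S$ is semi-ample.
\end{cor}
\begin{proof}
Take a common resolution $\phi:Y\to X$, $g:Y\to S$. By the negativity lemma, $\phi^*K_X=g^*K_S+E$ with $E$ effective and $g$-exceptional \cite[Lem.~3.38]{KM98}. In particular $\kappa(X)=\kappa(K_S)$. Choose an ample divisor $A_S$ on $S$ and $\delta>0$ such that $\delta g^*A_S\le_XH\le_Xg^*A_S$. As $g^*K_S$ is nef,
\[ a_k\ge(g^*K_S)^k\cdot H^{n-k}\ge\delta^{n-k}K_S^k\cdot A_S^{n-k}. \]
So $\nu(K_X)\ge\nu_S$. On the other hand,
\[ \vol(K_X+tH)\le\vol\bigl(g^*(K_S+tA_S)+E\bigr)=(K_S+tA_S)^n=O(t^{n-\nu_S}). \]
By \eqref{lower} this forces $\nu(K_X)=\nu_S$, and Theorem~\ref{criterion} applies. The last assertion follows from Kawamata's theorem.
\end{proof}

\end{document}
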